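\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Hardy-Sobolev inequality singular on a curve]
{Hardy-Sobolev inequality singular on a curve:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a closed curve in a bounded domain $\Om\subset\R^N$, $N\geq3$, let $\rho_\G$ be the distance to $\G$, and let $\s\in(0,2)$. Fall and Thiam proved that
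$$
-\D u+hu=\rho_\G^{-\s}u^{2^*_\s-1}\quad\textrm{in }\Om,\qquad 2^*_\s=\tfrac{2(N-\s)}{N-2},
$$
has a ground state in $H^1_0(\Om)$ under a curvature condition if $N\geq4$, and under a positive mass condition if $N=3$. We obtain both theorems from one short argument, which combines duality with a convexity inequality for the Green function. It uses neither the symmetry of the flat extremal nor any pointwise estimate on it. It also shows that the curvature can be dropped from the hypothesis when $N=4$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $N\geq3$, $\s\in(0,2)$ and $p:=2^*_\s=\frac{2(N-\s)}{N-2}$, so that $2<p<\frac{2N}{N-2}$. Write $x=(t,z)\in\R\times\R^{N-1}$. We denote by $S=S_{N,\s}>0$ the best constant in the Hardy-Sobolev inequality
\begin{equation}\label{eq:HS}
S\left(\int_{\R^N}|z|^{-\s}|v|^p\,dx\right)^{2/p}\leq\int_{\R^N}|\n v|^2\,dx,\qquad v\in\cD^{1,2}(\R^N).
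\end{equation}
By a theorem of Badiale and Tarantello \cite{BT}, equality holds for some $v\neq0$. The symmetry and the decay of these extremals are studied in \cite{MS,FMS}.

Now let $\Om\subset\R^N$ be a bounded domain and $\G\subset\Om$ a smooth closed curve, embedded as in \cite{FT}. Let $\kappa$ be its curvature vector and $\rho_\G:=\operatorname{dist}(\cdot,\G)$. For a continuous function $h$ on $\Om$ we put
$$
Q(u):=\int_\Om\left(|\n u|^2+hu^2\right)dy,\qquad \|u\|_\G:=\left(\int_\Om\rho_\G^{-\s}|u|^p\,dy\right)^{1/p}.
$$
The operator $-\D+h$ is always assumed to be coercive, that is, $\sqrt Q$ is an equivalent norm on $H^1_0(\Om)$. The question is whether
$$
\mu_h(\Om,\G):=\inf_{u\in H^1_0(\Om)\setminus\{0\}}\frac{Q(u)}{\|u\|_\G^2}
$$
is attained. For $\s=0$ this is the problem of Brezis and Nirenberg \cite{BN}; see also Druet \cite{Druet}. For $\s\in(0,2)$, Fall and Thiam \cite{FT} gave two sufficient conditions, and our purpose is to prove both in a simpler way. The first is \cite[Theorem 1.1]{FT}, to which we add the last sentence.

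\begin{theorem}\label{th:main1}
Let $N\geq4$ and $\s\in(0,2)$. There is a constant $C_{N,\s}>0$, depending on $N$ and $\s$ alone, such that the following holds for all $\Om$, $\G$, $h$ as above. If
\begin{equation}\label{eq:hyp}
h(y_0)<-C_{N,\s}|\kappa(y_0)|^2
\end{equation}
at some $y_0\in\G$, then $\mu_h(\Om,\G)<S_{N,\s}$ and $\mu_h(\Om,\G)$ has a positive minimizer. For $N=4$, condition \eqref{eq:hyp} can be replaced by $h(y_0)<0$.
\end{theorem}

The value found in \cite{FT} for $N=4$ is $C_{4,\s}=\frac32$. Removing it has the following consequence for constant potentials, where $\lambda_1(\Om)$ is the first Dirichlet eigenvalue of $-\D$. In \cite[Corollary 1.2]{FT} the curvature is required to vanish at some point.

\begin{corollary}
Let $N=4$ and $-\lambda_1(\Om)<\lambda<0$. Then $\mu_\lambda(\Om,\G)$ has a positive minimizer for every smooth closed curve $\G\subset\Om$.
\end{corollary}

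The second condition concerns $N=3$. In any dimension, let $K(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\D$ and let $G$ be the Dirichlet Green function of $-\D+h$ in $\Om$. For $N=3$ the \emph{mass} $\mathbf m$ is defined by
$$
G(x,y)=\frac{c_3}{|x-y|}+c_3\,\mathbf m(y)+o(1)\qquad\textrm{as }x\to y.
$$
The next statement is \cite[Theorem 1.3]{FT}.

\begin{theorem}\label{th:main2}
Let $N=3$, $\s\in(0,2)$, and let $\Om$, $\G$, $h$ be as above. If $\mathbf m(y_0)>0$ at some $y_0\in\G$, then $\mu_h(\Om,\G)<S_{3,\s}$ and $\mu_h(\Om,\G)$ has a positive minimizer.
\end{theorem}

In \cite{FT} the quotient is expanded along a concentrating extremal of \eqref{eq:HS}, cut off in Fermi coordinates. That requires the metric to second order, the cylindrical symmetry of the extremal, and pointwise bounds on it and on its first two derivatives. For $N=3$ a second and longer construction is needed: the extremal is blown down along a subsequence and glued to the Green function in the manner of Schoen \cite{Schoen}. Later papers on submanifolds and on perturbed equations \cite{Thiam,IT,DT} follow the same method.

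Here we test the dual inequality instead. This general idea is not new. Duality between Sobolev and Hardy-Littlewood-Sobolev inequalities is classical, see Lieb \cite{Lieb}, and Ambrosetti and Struwe \cite{AS} treated the Brezis-Nirenberg problem by a dual principle. The works closest to ours in method are those of Hang and Yang \cite{HY} and of Han and Zhu \cite{HZ}. They prove strict inequalities in conformal geometry for functionals whose kernel is a Green function.

What we add is the treatment of the curve. We straighten $\G$ by two volume preserving shears which differ by a reflection. When the two resulting inequalities are averaged, the first order effect of the curvature disappears by convexity. The curvature then costs $O(\e^2)$ at scale $\e$ if $N\geq4$, and $o(\e)$ if $N=3$. The excess of $G$ over $K$ yields a gain of order $\e^2$ or $\e$ respectively, and one application of dominated convergence compares the two. Apart from textbook facts, the only outside result we use is that \eqref{eq:HS} has an extremal.

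Sections \ref{s:geom} and \ref{s:prelim} contain three elementary lemmas. Both theorems are proved in Section \ref{s:exist}, with the standard compactness step supplied in the Appendix. Section \ref{s:const} is not needed for the theorems. It checks that for $N\geq5$ the particular constant computed in \cite{FT}, and indeed a smaller one, is also admissible.

\section{Geometric preliminaries}\label{s:geom}

We write $B_r$ for the ball of radius $r$ about the origin of $\R^N$, and $\xi=(\tau,\zeta)$ for a second point of $\R\times\R^{N-1}$. Fix $y_0\in\G$. After a rigid motion, $y_0=0$ and $\G$ coincides near $0$ with a graph $\{(t,g(t))\}$, where
$$
g(0)=g'(0)=0,\qquad |g''(0)|=|\kappa(y_0)|.
$$
For small $r>0$ define $F_\pm:B_r\to\Om$ by
$$
F_\pm(t,z):=(t,\,g(t)\pm z).
$$
These maps are diffeomorphisms onto their images. Since $(t,g(t))\in\G$, they satisfy
\begin{equation}\label{eq:F}
|\det DF_\pm|=1,\qquad \rho_\G(F_\pm(x))\leq|z|.
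\end{equation}

\begin{lemma}\label{lem:shear}
Let $k>|\kappa(y_0)|$. If $r$ is small, then for all $x,\xi\in B_r$,
$$
\frac12\sum_\pm|F_\pm(x)-F_\pm(\xi)|^2\leq|x-\xi|^2\left(1+\frac{k^2}{2}(t^2+\tau^2)\right).
$$
\end{lemma}

\begin{proof}
By the parallelogram law, the left side equals $|x-\xi|^2+|g(t)-g(\tau)|^2$. For small $r$ we have $|g'(s)|\leq k|s|$ on $(-r,r)$. Hence
$$
|g(t)-g(\tau)|\leq k|t-\tau|\int_0^1|st+(1-s)\tau|\,ds\leq k|x-\xi|\,\frac{|t|+|\tau|}{2},
$$
and it remains to use $(|t|+|\tau|)^2\leq2(t^2+\tau^2)$.
\end{proof}

\section{Some preliminary results}\label{s:prelim}

For each $N$ and $\s$ we fix an extremal $w$ of \eqref{eq:HS} with $\int|z|^{-\s}|w|^p\,dx=1$. Passing to $|w|$, we may assume $w\geq0$. With $f:=|z|^{-\s}w^{p-1}$, the Euler-Lagrange equation reads
\begin{equation}\label{eq:EL}
\int_{\R^N}\n w\cdot\n v\,dx=S\int_{\R^N}fv\,dx\qquad\textrm{for all }v\in\cD^{1,2}(\R^N).
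\end{equation}
Taking $v=K*\varphi$ with $0\leq\varphi\in C^\infty_c(\R^N)$ shows that $w=S\,K*f$. Therefore
$$
d\nu:=|z|^{-\s}w^p\,dx\qquad\textrm{and}\qquad d\pi:=S\,K(x-\xi)f(x)f(\xi)\,dx\,d\xi
$$
are probability measures, on $\R^N$ and $\R^N\times\R^N$ respectively, and both marginals of $\pi$ equal $\nu$. The only decay we need is a moment bound. It follows from an absorption argument of Brezis-Kato type \cite{BK}.

\begin{lemma}\label{lem:moment}
If $0<\alpha<\frac{N-2}{2}$, then $\int|x|^{\alpha p}\,d\nu<\infty$.
\end{lemma}

\begin{proof}
If $\psi$ is Lipschitz and constant outside a ball, then \eqref{eq:EL} with $v=\psi^2w$ gives
\begin{equation}\label{eq:psi}
\int|\n(\psi w)|^2\,dx=S\int\psi^2\,d\nu+\int w^2|\n\psi|^2\,dx.
\end{equation}
Take $\psi=\psi_n:=(1+\min(|x|,n))^\alpha$, so that $|\n\psi_n|\leq\alpha\psi_n/|x|$. By Hardy's inequality, the last integral is at most $(\frac{2\alpha}{N-2})^2\int|\n(\psi_nw)|^2dx$. Put $c:=1-(\frac{2\alpha}{N-2})^2>0$. Using also \eqref{eq:HS} and H\"older's inequality, we get for every $R>0$
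\begin{equation}\label{eq:absorb}
\begin{split}
c\,\|\psi_n\|_{L^p(\nu)}^2&\leq\frac cS\int|\n(\psi_nw)|^2\,dx\leq\int\psi_n^2\,d\nu\\
&\leq(1+R)^{2\alpha}+\nu(\R^N\setminus B_R)^{1-2/p}\,\|\psi_n\|_{L^p(\nu)}^2.
\end{split}
\end{equation}
Choose $R$ with $\nu(\R^N\setminus B_R)^{1-2/p}\leq c/2$. Then $\|\psi_n\|_{L^p(\nu)}$ is bounded independently of $n$, and we let $n\to\infty$.
\end{proof}

From now on
$$
\beta:=1\quad\textrm{if }N=3,\qquad\beta:=2\quad\textrm{if }N\geq4.
$$
Since $\beta\leq N-2$ and $p>2$, the lemma applies with $\alpha=\beta/p$. Thus
\begin{equation}\label{eq:moment}
\iint\left(|x|^\beta+|\xi|^\beta\right)d\pi=2\int|x|^\beta\,d\nu<\infty.
\end{equation}

We next recall the classical properties of $G$. It is nonnegative, symmetric and continuous off the diagonal. On each compact subset of $\Om\times\Om$ it is at most $CK(x-y)$, and $(-\D+h)G(\cdot,y)=\delta_y$. If $\varphi$ is bounded with compact support in $\Om$, then $u=\int G(\cdot,y)\varphi(y)\,dy$ is the solution in $H^1_0(\Om)$ of $-\D u+hu=\varphi$.

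The hypotheses on $h$ enter the proof only through the following lower bound.

\begin{lemma}\label{lem:green}
Let $a>0$. Assume that $a<\mathbf m(y_0)$ if $N=3$, and that $2(N-4)a<-h(y_0)$ if $N\geq4$. Then
\begin{equation}\label{eq:green}
G(x,y)\geq K(x-y)\left(1+a|x-y|^\beta\right)\qquad\textrm{for all $x\neq y$ near $y_0$.}
\end{equation}
\end{lemma}

\begin{proof}
Recall that $y_0=0$. Take $R$ with $\overline{B_{2R}}\subset\Om$ and let $y\in B_R$. All constants below are independent of $y$. The function $H(x,y):=G(x,y)-K(x-y)$ is symmetric and satisfies $-\D_xH=-hG$ in the sense of distributions.

\smallskip
\noindent\textbf{Case $N=3$.} Both $H(\cdot,y)$ and its Laplacian are bounded in $L^2(B_{2R})$. So $H(\cdot,y)$ is bounded in $W^{2,2}(B_R)\subset C^{0,1/2}(B_R)$. By symmetry,
$$
|H(x,y)-H(0,0)|\leq|H(x,y)-H(0,y)|+|H(y,0)-H(0,0)|\leq C\big(|x|^{1/2}+|y|^{1/2}\big).
$$
As $H(0,0)=c_3\mathbf m(y_0)>c_3a$, we have $H\geq c_3a$ near $(0,0)$. This is \eqref{eq:green}.

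\smallskip
\noindent\textbf{Case $N\geq4$.} Pick $\lambda$ with $2(N-4)a<\lambda<-h(y_0)$, and take $R$ so small that $h\leq-\lambda$ in $B_{2R}$. Then $-\D_xH\geq\lambda G\geq0$ in $B_{2R}$, while $H\geq-c_NR^{2-N}$ on $\partial B_{2R}$. By the minimum principle, $H\geq-c_NR^{2-N}$ in $B_{2R}$. The function
$$
L(x):=\frac{c_4}{2}\log\frac1{|x|}\quad(N=4),\qquad L(x):=\frac{c_N|x|^{4-N}}{2(N-4)}\quad(N\geq5)
$$
solves $-\D L=K$. Hence $-\D_x\big(H-\lambda L(x-y)\big)\geq\lambda H\geq-C$. So $H-\lambda L(x-y)-C|x|^2$ is superharmonic in $B_{2R}$, and it is bounded below on $\partial B_{2R}$. The minimum principle now gives
$$
H(x,y)\geq\lambda L(x-y)-C'.
$$
By the choice of $\lambda$, the right side exceeds $a\,c_N|x-y|^{4-N}$ when $|x-y|$ is small. This is \eqref{eq:green}.
\end{proof}

\section{Existence of minimizers for $\mu_h(\Om,\G)$ in dimension $N\geq3$}\label{s:exist}

We abbreviate $\mu:=\mu_h(\Om,\G)\geq0$ and put $D_\e:=B_{r/\e}\times B_{r/\e}$, with $r$ as in Section \ref{s:geom}. The first step is the dual inequality.

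\begin{lemma}\label{lem:dual}
For every $\e>0$ and for both $F=F_+$ and $F=F_-$,
$$
\mu\iint_{D_\e}\frac{G(F(\e x),F(\e\xi))}{K(\e x-\e\xi)}\,d\pi\leq S.
$$
\end{lemma}

\begin{proof}
Let $w_\e:=\e^{\frac{2-N}2}w(\cdot/\e)$ and $f_\e:=|z|^{-\s}w_\e^{p-1}=\e^{-\frac{N+2}2}f(\cdot/\e)$. Note that $\int|z|^{-\s}w_\e^p\,dx=1$. Define $\varphi_n:=\min(f_\e,n)\circ F^{-1}$ on $F(B_r)$ and $\varphi_n:=0$ elsewhere. Let $u_n\in H^1_0(\Om)$ solve $-\D u_n+hu_n=\varphi_n$. Then
$$
E_n:=\iint G(x,y)\varphi_n(x)\varphi_n(y)\,dx\,dy=\int_\Om\varphi_nu_n\,dy=Q(u_n).
$$
By \eqref{eq:F} and H\"older's inequality,
$$
E_n\leq\int_{B_r}|z|^{-\s}w_\e^{p-1}\,|u_n\circ F|\,dx\leq\left(\int_{B_r}|z|^{-\s}|u_n\circ F|^p\,dx\right)^{1/p}\leq\|u_n\|_\G.
$$
Hence $\mu E_n^2\leq\mu\|u_n\|_\G^2\leq Q(u_n)=E_n$, so that $\mu E_n\leq1$. By monotone convergence,
$$
\mu\iint_{B_r\times B_r}G(F(x),F(\xi))\,f_\e(x)f_\e(\xi)\,dx\,d\xi\leq1.
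$$
Now replace $(x,\xi)$ by $(\e x,\e\xi)$, and use $S\e^{N-2}f(x)f(\xi)\,dx\,d\xi=d\pi/K(\e x-\e\xi)$.
\end{proof}

We define
$$
a_{3,\s}:=0,\qquad a_{N,\s}:=\frac{N-2}{2}\,\frac{\int t^2\,d\nu}{\iint|x-\xi|^2\,d\pi}\quad\textrm{for }N\geq4.
$$
For $N\geq4$ both integrals are positive, and they are finite by \eqref{eq:moment}.

\begin{proposition}\label{prop:strict}
Let $N\geq3$. If \eqref{eq:green} holds for some $a>a_{N,\s}|\kappa(y_0)|^2$, then $\mu<S$.
\end{proposition}

\begin{proof}
Choose $k>|\kappa(y_0)|$ with $a>a_{N,\s}k^2$. Fix $r$ so small that Lemma \ref{lem:shear} applies and \eqref{eq:green} holds on $F_\pm(B_r)$. The right side of \eqref{eq:green} is $\Psi(|x-y|^2)$, where
$$
\Psi(s):=c_N\left(s^{-\frac{N-2}2}+a\,s^{-\frac{N-2-\beta}2}\right).
$$
Since $0<\beta\leq N-2$, this function is convex and decreasing, and $\Psi(qs)\geq q^{-\frac{N-2}2}\Psi(s)$ for $q\geq1$. So Lemma \ref{lem:shear} gives, for $x\neq\xi$ in $B_r$,
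\begin{align*}
\frac12\sum_\pm G(F_\pm(x),F_\pm(\xi))&\geq\Psi\Big(\frac12\sum_\pm|F_\pm(x)-F_\pm(\xi)|^2\Big)\\
&\geq\Big(1+\frac{k^2}2(t^2+\tau^2)\Big)^{-\frac{N-2}2}K(x-\xi)\left(1+a|x-\xi|^\beta\right).
\end{align*}
Averaging the two inequalities of Lemma \ref{lem:dual}, we obtain $\mu I_\e\leq S$, where
$$
I_\e:=\iint\theta_\e\left(1+a\e^\beta|x-\xi|^\beta\right)d\pi,\qquad
\theta_\e:=\mathbf 1_{D_\e}\Big(1+\frac{\e^2k^2}2(t^2+\tau^2)\Big)^{-\frac{N-2}2}.
$$
It suffices to find $\e$ with $I_\e>1$. Because $\pi$ is a probability measure,
$$
\frac{I_\e-1}{\e^\beta}=a\iint\theta_\e\,|x-\xi|^\beta\,d\pi-\iint\frac{1-\theta_\e}{\e^\beta}\,d\pi.
$$
On all of $\R^N\times\R^N$ we have, with $C=C(N,k,r)$,
$$
0\leq1-\theta_\e\leq C\min\left(1,\e^2(|x|^2+|\xi|^2)\right)\leq C\e^\beta\left(|x|^\beta+|\xi|^\beta\right).
$$
As $\e\to0$, the quotient $(1-\theta_\e)/\e^\beta$ tends pointwise to $0$ if $N=3$, and to $\frac{N-2}4k^2(t^2+\tau^2)$ if $N\geq4$. By \eqref{eq:moment} and dominated convergence,
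$$
\lim_{\e\to0}\frac{I_\e-1}{\e^\beta}=\left(a-a_{N,\s}k^2\right)\iint|x-\xi|^\beta\,d\pi>0.
$$
So $I_\e>1$ for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main1} and \ref{th:main2} (completed)]
For $N\geq5$ set $C_{N,\s}:=2(N-4)a_{N,\s}$. For $N=4$ let $C_{4,\s}$ be any positive number, and assume only $h(y_0)<0$. The hypotheses then say that
$$
a_{3,\s}|\kappa(y_0)|^2<\mathbf m(y_0)\quad(N=3),\qquad 2(N-4)\,a_{N,\s}|\kappa(y_0)|^2<-h(y_0)\quad(N\geq4).
$$
So Lemma \ref{lem:green} applies to any $a$ slightly larger than $a_{N,\s}|\kappa(y_0)|^2$. Proposition \ref{prop:strict} gives $\mu<S$, and Proposition \ref{prop:attained} gives a positive minimizer.
\end{proof}

\section{The value of the constant in dimension $N\geq5$}\label{s:const}

The statement of Theorem \ref{th:main1} does not specify $C_{N,\s}$, but a value is computed in \cite[Proposition 4.2]{FT}. For $N\geq5$ we do not claim that $2(N-4)a_{N,\s}$ lies below it. For completeness we therefore include the following supplement. In this section only, we use the fact that $w$ is radial in $z$ \cite{MS,FMS}.

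\begin{proposition}
For $N\geq5$, Theorem \ref{th:main1} also holds with
$$
C_{N,\s}=\frac{\int_{\R^N}|z|^2|\partial_tw|^2\,dx}{(N-1)\int_{\R^N}w^2\,dx}.
$$
\end{proposition}

The constant of \cite{FT} is this number plus two positive terms. We use the same test function, but in a parallel frame \cite{Bishop}, where the metric is known exactly. The two extra terms come from a term quadratic in $z$ in the volume element of \cite[Lemma 2.2]{FT}, which the exact formula does not contain.

\begin{proof}
Since $N\geq5$, we may take $\alpha=1$ in \eqref{eq:absorb}, so $\n(\psi_nw)$ is bounded in $L^2$. Hardy's inequality gives $w\in L^2$. As $|\n\psi_n|\leq1$, it follows that $|x||\n w|\in L^2$.

Parameterize $\G$ by arclength as $\gamma(t)$, with $\gamma(0)=y_0$. Solving $E_i'=-(\gamma''\cdot E_i)\gamma'$ gives an orthonormal normal frame $E_2,\dots,E_N$ near $t=0$. Put $b:=(\gamma''\cdot E_i)_i$, so that $|b(0)|=|\kappa(y_0)|$. In the chart $\Phi(t,z):=\gamma(t)+\sum_iz_iE_i(t)$ the Euclidean metric is $(1-b(t)\cdot z)^2dt^2+|dz|^2$, and $\rho_\G\circ\Phi\leq|z|$.

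Take $r$ small, so that in particular $|b(t)\cdot z|\leq\frac12$ in $B_r$. Let $\eta\in C^\infty_c(B_r)$ be radial, with $0\leq\eta\leq1$ and $\eta=1$ near $0$. Set
$$
v(x):=\eta(\e x)w(x),\qquad u(\Phi(\e x)):=\e^{\frac{2-N}2}v(x),\qquad\ell:=b(\e t)\cdot z.
$$
Since $v$ is even in $z$ and $\ell$ is odd,
\begin{align*}
\int_\Om|\n u|^2\,dy&=\int\left(\frac{|\partial_tv|^2}{1-\e\ell}+(1-\e\ell)|\n_zv|^2\right)dx
=\int|\n v|^2\,dx+\e^2\int\frac{\ell^2|\partial_tv|^2}{1-\e^2\ell^2}\,dx,\\
\|u\|_\G^p&\geq\int\eta(\e x)^p(1-\e\ell)\,d\nu=\int\eta(\e x)^p\,d\nu=1-o(\e^2).
\end{align*}
The last equality uses \eqref{eq:moment}. From \eqref{eq:psi} and $w\in L^2$ we get $\int|\n v|^2dx\leq S+o(\e^2)$. Moreover $|\ell\,\partial_tv|\leq C(|x||\n w|+w)\in L^2$. Dominated convergence and the radial symmetry in $z$ now give
$$
\frac{Q(u)}{\|u\|_\G^2}\leq S+\e^2\left(\frac{|\kappa(y_0)|^2}{N-1}\int|z|^2|\partial_tw|^2\,dx+h(y_0)\int w^2\,dx\right)+o(\e^2).
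$$
Under \eqref{eq:hyp} the bracket is negative. Hence $\mu<S$, and Proposition \ref{prop:attained} applies.
\end{proof}

\section{Appendix: Existence of a minimizer when $\mu_h(\Om,\G)<S_{N,\s}$}

As in \cite{FT}, we follow the usual route: an almost sharp inequality in the style of Aubin \cite{Aubin}, then the Brezis-Lieb lemma \cite{BL}.

\begin{lemma}\label{lem:almost}
For every $\delta>0$ there is $C_\delta$ such that, for all $u\in H^1_0(\Om)$,
\begin{equation}\label{eq:almost}
S\|u\|_\G^2\leq(1+\delta)Q(u)+C_\delta\int_\Om u^2\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_0\in\G$ and define $\Lambda>1$ by $\Lambda^{2+2\s/p}=1+\delta$. Since $DF_+(0)$ is the identity, $F_+$ is $\Lambda$-bi-Lipschitz near $0$. It maps the $t$-axis locally onto $\G$, so $\rho_\G(F_+(x))\geq|z|/\Lambda$ near $0$. If $u$ is supported close enough to $y_0$, then \eqref{eq:HS} applied to $u\circ F_+$ gives $S\|u\|_\G^2\leq(1+\delta)\int|\n u|^2dy$. As $h$ is bounded near $y_0$, \eqref{eq:almost} holds for such $u$.

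For fixed $d>0$, \eqref{eq:almost} also holds for $u$ supported in $\{\rho_\G>d\}$. Indeed, the weight is bounded there. Since $p<\frac{2N}{N-2}$, interpolation and coercivity give $\|u\|_{L^p}^2\leq\delta'Q(u)+C_{\delta'}\|u\|_{L^2}^2$ for any $\delta'>0$.

Cover $\overline\Om$ by finitely many open sets of these two kinds, and take smooth functions $\chi_i$ subordinate to the cover with $\sum_i\chi_i^2=1$ on $\overline\Om$. The triangle inequality in $L^{p/2}(\rho_\G^{-\s}dy)$ and the identity $\sum_i\chi_i\n\chi_i=0$ give
$$
\|u\|_\G^2\leq\sum_i\|\chi_iu\|_\G^2,\qquad\sum_iQ(\chi_iu)=Q(u)+\int_\Om u^2\sum_i|\n\chi_i|^2\,dy.
$$
Summing \eqref{eq:almost} over the functions $\chi_iu$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:attained}
If $\mu=\mu_h(\Om,\G)<S$, then $\mu$ has a positive minimizer.
\end{proposition}

\begin{proof}
Let $\|u_n\|_\G=1$ and $Q(u_n)\to\mu$. By coercivity, a subsequence converges to some $u$ weakly in $H^1_0(\Om)$, strongly in $L^2(\Om)$ and almost everywhere. Put $s:=\|u\|_\G^p\in[0,1]$. The Brezis-Lieb lemma gives $\|u_n-u\|_\G^p\to1-s$, and weak convergence gives $Q(u_n)=Q(u)+Q(u_n-u)+o(1)$. Apply \eqref{eq:almost} to $u_n-u$, let $n\to\infty$, and then let $\delta\to0$. The result is
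$$
\mu\geq Q(u)+S(1-s)^{2/p}\geq\mu s^{2/p}+S(1-s)^{2/p}\geq\mu s+S(1-s).
$$
Since $\mu<S$, this forces $s=1$ and $Q(u)=\mu$. Then $|u|$ is also a minimizer, so $-\D|u|+h|u|=\mu\rho_\G^{-\s}|u|^{p-1}\geq0$ weakly. The strong maximum principle shows that $|u|>0$ in $\Om$.
\end{proof}

\end{document}
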